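\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem*}{Problem}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Skew lines with finite group and\\ rigidity of the standard configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perspectivities between pairwise skew lines in $\mathbb P^3(\mathbb C)$ generate a subgroup of $\mathrm{PGL}_2(\mathbb C)$. This group is finite for the standard configuration of $n+2$ lines associated with the $n$-th roots of unity. For every $n\ge3$ we find all lines that can be added to the standard configuration so that the group stays finite. Only roots of unity contribute when $n\geq6$. There are fifty further lines when $n=5$, and infinitely many when $n=3,4$. This solves an open problem on configurations made of two homothetic copies of the standard one.
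\end{abstract}

\section{Introduction}

A finite subset of $\mathbb P^3$ is called \emph{geproci} if its general projection to a plane is a complete intersection. Many known examples are \emph{half grids}, which lie on special configurations of skew lines. Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond gave an infinite family of half grids, known as the standard construction \cite{C1}. They also related half grids to the finite orbits of a groupoid attached to the lines \cite{C2}.

Let us recall the definition. If $L,L',L''$ are pairwise skew lines, the \emph{perspectivity} $L\to L'$ with axis $L''$ sends a point $P$ to $\langle P,L''\rangle\cap L'$. Let $\mathcal L$ be a finite set of at least three pairwise skew lines. The compositions of perspectivities among the lines of $\mathcal L$ that start and end on a fixed line form a group $G_{\mathcal L}\subset\mathrm{PGL}_2(\mathbb C)$. Up to isomorphism it does not depend on that line, and it is a projective invariant of $\mathcal L$. The basic question is to decide when $G_{\mathcal L}$ is finite.

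Favacchio \cite{F} studied this question by means of matrices. In $\mathbb P(\mathbb C^2\oplus\mathbb C^2)$ put
\[
L_M=\{(v,Mv)\},\qquad L_\infty=\{(0,v)\},
\]
where $M$ is a $2\times2$ matrix. The lines $L_M$ are exactly those skew to $L_\infty$, and $L_M,L_N$ are skew if and only if $\det(M-N)\ne0$. We write $\mu_n$ for the group of $n$-th roots of unity, and $D(z)=\diag(z,\bar z)$. The \emph{standard configuration} is
\[
\mathcal S_n=\{L_\infty,L_0\}\cup\{L_{D(x)}:x\in\mu_n\}.
\]
Its group is finite and cyclic. It is natural to try to enlarge $\mathcal S_n$ by a homothetic copy. The following question is listed as open in the survey \cite[Problem 8.6]{S}.

\begin{problem*}
For which $n$ is there $t\in\mathbb C$ such that the lines of
\[
\mathcal S_n(t)=\mathcal S_n\cup\{L_{tD(x)}:x\in\mu_n\}
\]
are pairwise skew and have a finite group?
\end{problem*}

According to \cite{S}, examples were known for $n=3$ and $n=5$. We solve a more general problem, in which an arbitrary line is added to $\mathcal S_n$. Put
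\begin{equation}\label{E}
t_\beta=\frac{\sin(\beta-36^\circ)}{\sin(\beta+36^\circ)},\qquad
E=\{t_\beta,\ t_\beta^{-1}:\ \beta=6^\circ,12^\circ,18^\circ,48^\circ,66^\circ\}.
\end{equation}

\begin{theorem}\label{main}
Let $n\ge3$, and let $L_M$ be skew to all lines of $\mathcal S_n$. The group of $\mathcal S_n\cup\{L_M\}$ is finite if and only if one of the following holds.
\begin{enumerate}
\item $M=D(z)$, where $z$ is a root of unity.
\item $n=3$ and $M=D(tx)$, where $x\in\mu_3$ and $t=\sin\gamma/\sin(\gamma+2\pi/3)$ with $\gamma\in\pi\mathbb Q$.
\item $n=4$ and $M$ has one of three forms:
\begin{enumerate}
\item $M=D(tx)$, where $x\in\mu_4$ and $t=\tan\gamma$ with $\gamma\in\pi\mathbb Q$;
\item $M=D(r\zeta)$, where $\zeta$ is a primitive eighth root of unity and $r=(\sqrt6\pm\sqrt2)/2$;
\item $M$ is antidiagonal and $\det M=1$.
\end{enumerate}
\item $n=5$ and $M=D(tx)$, where $x\in\mu_5$ and $t\in E$.
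\end{enumerate}
\end{theorem}

The answer to the Problem follows.

\begin{corollary}\label{problem}
Let $n\geq3$. The $2n+2$ lines of $\mathcal S_n(t)$ are pairwise skew and have a finite group exactly in the following cases:
\begin{itemize}
\item $n$ is odd and $t=-1$, in which case $\mathcal S_n(t)=\mathcal S_{2n}$;
\item $n=3$ and $t=\sin\gamma/\sin(\gamma+2\pi/3)\notin\{0,1,\infty\}$, with $\gamma\in\pi\mathbb Q$;
\item $n=4$ and $t=\tan\gamma\notin\{0,\pm1,\infty\}$, with $\gamma\in\pi\mathbb Q$;
\item $n=5$ and $t\in E$.
\end{itemize}
Thus some $t$ exists if and only if $n$ is odd or $n=4$, and some $t\ne-1$ exists if and only if $n\le5$.
\end{corollary}

For $n=1,2$ all the matrices are scalar and the group is trivial. We also obtain a rigidity statement with a sharp threshold.

\begin{corollary}\label{rigid}
If $n\ge6$, every finite set of pairwise skew lines that contains $\mathcal S_n$ and has a finite group is contained in $\mathcal S_N$ for some $N$. This is false for $n=3,4,5$.
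\end{corollary}

The proof first uses projective invariance to bring the added line to a normal form. This leaves a question about a point that is joined to the centre and the vertices of a regular polygon by segments of rational direction. Questions of this kind go back to Bol \cite{B}. After our reduction, the theorem of Poonen and Rubinstein \cite{PR} that at most seven diagonals of a regular polygon meet at an interior point other than the centre would give Corollary~\ref{rigid} for $n\ge15$. We do not use that theorem. Instead, we compare the $p$-adic valuations of a cross-ratio before and after a M\"obius involution. This settles all composite $n\neq 4$ at once and leaves one short equation when $n$ is prime. We solve that equation by the method of Mann \cite{M} and of Conway and Jones \cite{CJ} for vanishing sums of roots of unity. No computer calculation is needed.

Section~\ref{prel} collects the preliminaries. Section~\ref{normal} gives the normal form and the involution. The classification is carried out in Section~\ref{class}. Section~\ref{concl} contains examples and the questions that remain.

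\section{Preliminaries}\label{prel}

\subsection{The group of a configuration}

The following description is due to \cite{F}. We include the short proof.

\begin{lemma}\label{gen}
Let $\mathcal L=\{L_\infty\}\cup\{L_M:M\in\mathcal M\}$ consist of pairwise skew lines, with $0,I\in\mathcal M$. Then $G_{\mathcal L}$ is generated by the classes $[M-N]$, where $M\ne N$ are in $\mathcal M$.
\end{lemma}

\begin{proof}
Identify every line with $\mathbb P(\mathbb C^2)$ through the parameter $v$. The plane spanned by $(v,Mv)$ and $L_K$ consists of the points $(w,w')$ with $w'-Kw\in\mathbb C(M-K)v$. Hence the perspectivities with axis $L_K$ are
\[
[(N-K)^{-1}(M-K)]\colon L_M\to L_N,\qquad [M-K]\colon L_M\to L_\infty,
\]
and their inverses. Those with axis $L_\infty$ are the identity. So $G_{\mathcal L}$ is contained in the stated group. Conversely, all the $L_M$ are joined to each other by identity maps, and $L_I\to L_\infty$ with axis $L_0$ is the identity too. Therefore every $[M-K]$ is realized by a closed chain.
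\end{proof}

We identify $[\diag(a,b)]$ with $a/b\in\mathbb C^*$. Thus $[D(z)]$ becomes $z/\bar z$. It has finite order if and only if $\arg z\in\pi\mathbb Q$, and in that case we say that $z$ has \emph{rational argument}. For $\mathcal S_n$ the generators are $x^2$ and $-xx'$, with $x\ne x'$ in $\mu_n$. For $n\geq3$ this gives
\begin{equation}\label{Gn}
G_{\mathcal S_n}=\langle-1,\mu_n\rangle .
\end{equation}
This cyclic group has order $4$ if $n=4$, and order at least $6$ otherwise.

\subsection{Roots of unity}

For a prime $p$, let $v_p$ be a $p$-adic valuation of $\overline{\mathbb Q}$, normalized by $v_p(1-e^{2\pi i/p})=1$. It is classical that distinct roots of unity $x,x'$ satisfy
\begin{equation}\label{val}
v_p(x-x')=\begin{cases}p^{1-k}&\text{if $x/x'$ has order $p^k$, $k\ge1$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
In particular, this valuation equals $1$ if $x/x'\in\mu_p$, and lies in $[0,1/p]$ if not.

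Every root of unity is uniquely a product of a root of order prime to $p$ and a root of $p$-power order. We call the latter its \emph{$p$-part}. Let $F_p$ be the field generated by the roots of unity of order prime to $p$.

\begin{lemma}\label{coset}
Suppose that $\sum_{\eta\in\mu_{p^k}}S_\eta\,\eta=0$, with $S_\eta\in F_p$ and $k\ge1$. Then $\eta\mapsto S_\eta$ is constant on every coset of $\mu_p$.
\end{lemma}

\begin{proof}
Index the coefficients by the powers of a generator of $\mu_{p^k}$. We obtain a polynomial of degree less than $p^k$ that vanishes at this generator. The cyclotomic polynomial $\sum_{j<p}X^{jp^{k-1}}$ is irreducible over $F_p$, so it divides our polynomial. The quotient has degree less than $p^{k-1}$, which gives the claim.
\end{proof}

\section{Normal form of the added line}\label{normal}

The lines $L_{\diag(a,b)}$ belong to the linear congruence of lines meeting two fixed skew transversals. We first show that, with one exception, the added line lies in this congruence, and in fact in its real part $b=\bar a$.

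\begin{definition}
A number $z\notin\{0\}\cup\mu_n$ is \emph{$n$-admissible} if $z$ and all the differences $z-x$, $x\in\mu_n$, have rational argument.
\end{definition}

Admissibility is preserved when $z$ is multiplied by an element of $\mu_n$.

\begin{theorem}\label{nf}
Let $n\ge3$, and let $L_M$ be skew to all lines of $\mathcal S_n$. The group $G$ of $\mathcal S_n\cup\{L_M\}$ is finite if and only if $M=D(z)$ with $z$ $n$-admissible, or $n=4$ and $M$ is antidiagonal with $\det M=1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{gen}, a matrix $D(z)$ gives a finite group exactly when $z$ is admissible.

Suppose that $G$ is finite and $M=\diag(a,b)$. Then $(a-x)/(b-\bar x)$ is a root of unity for each $x\in\{0\}\cup\mu_n$. So all these points $x$ are equidistant from $a$ and $\bar b$. They are not collinear, hence $a=\bar b$.

Suppose now that $G$ is finite and $M$ is not diagonal. A finite subgroup of $\mathrm{PGL}_2(\mathbb C)$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$. By \eqref{Gn}, $G$ contains a diagonal element of order at least $4$. If $G$ were cyclic or dihedral, it would preserve the pair of fixed points of this element. Then $M$ and $M-I$ would each be diagonal or antidiagonal, which is impossible. Comparing orders of elements, we conclude that $n=4$ and $G\cong S_4$.

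The fixed points of the elements of order $4$ of $G$ are the six vertices of an octahedron, and $G$ is its stabilizer. The vertices are $0$, $\infty$ and a coset $s\mu_4$. Conjugation by a diagonal matrix preserves $\mathcal S_4$, so we may assume that $s=1$.

Represent the real quaternions by matrices, with $z\in\mathbb C$ acting as $D(z)$ and $\mathbf j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $G$ consists of the classes of the quaternions that have one, two or four nonzero coordinates, all of the same absolute value. Write $M=\lambda q$, with $\lambda\in\mathbb C^*$ and $q$ a real quaternion. Since $q\notin\mathbb C$ and $\lambda q-1$ is proportional to a real quaternion, $\lambda$ is real. Thus $M=a+b\mathbf i+c\mathbf j+d\mathbf k$ with real coordinates and $(c,d)\ne(0,0)$.

Put $m=\max(|c|,|d|)$. The classes of $M$ and $M\pm1$ lie in $G$, so $a-1,a,a+1\in\{0,\pm m\}$. This forces $a=0$ and $m=1$. In the same way, $M\pm\mathbf i$ gives $b=0$. Finally, $M+1$ cannot have exactly three nonzero coordinates. Hence $M\in\{\pm\mathbf j,\pm\mathbf k\}$.

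Conversely, for $M=\mathbf j$ all the generators in Lemma~\ref{gen} belong to the octahedral group. The diagonal conjugates of $\mathbf j$ are exactly the antidiagonal matrices of determinant $1$.
\end{proof}

A number of modulus $1$ outside $\mu_n$ is admissible if and only if it is a root of unity. This is case 1 of Theorem~\ref{main}. \emph{From now on we assume that $|z|\ne0,1$.} Put
\[
\zeta=\frac z{|z|},\qquad \sigma(x)=\frac{z-x}{1-\bar zx}.
\]
The M\"obius transformation $\sigma$ preserves the unit circle and exchanges $\zeta$ with $-\zeta$. For $|x|=1$ we have
\begin{equation}\label{ratio}
\frac{z-x}{\bar z-\bar x}=-x\,\sigma(x).
\end{equation}
Therefore \emph{$z$ is $n$-admissible if and only if $\zeta$ and all the $\sigma(x)$, $x\in\mu_n$, are roots of unity.}

\begin{lemma}\label{polygon}
Let $p$ be a prime, and let $X$ be a coset of $\mu_p$ in the unit circle. If $\sigma(X)$ is a coset of $\mu_p$, then $p=2$ and $X=\{\pm\zeta\}$.
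\end{lemma}

\begin{proof}
Let $X=\{x:x^p=w\}$. From $\sigma(x)=z+(|z|^2-1)x/(1-\bar zx)$ and
\[
\sum_{x\in X}\frac{x}{1-\bar zx}=\frac{p\,w\bar z^{\,p-1}}{1-w\bar z^{\,p}}
\]
we get
\[
\sum_{x\in X}\sigma(x)=p\,\frac{z-w\bar z^{\,p-1}}{1-w\bar z^{\,p}}.
\]
The elements of a coset of $\mu_p$ add up to zero, so $z=w\bar z^{\,p-1}$. Since $|z|\neq0,1$, this gives $p=2$ and $w=\zeta^2$.
\end{proof}

We use Lemma~\ref{polygon} together with \eqref{val}, in the following form. If $X$ and $\sigma(X)$ consist of roots of unity, and $X$ is a coset of $\mu_p$ other than $\{\pm\zeta\}$, then
\begin{equation}\label{pair}
v_p(\sigma a-\sigma b)\le 1/p\quad\text{for some }a\ne b\text{ in }X.
\end{equation}

\begin{lemma}\label{cross}
Let $a,b,c,d$ be distinct roots of unity whose images under $\sigma$ are roots of unity. Then
\[
v_p(\sigma a-\sigma b)+v_p(\sigma c-\sigma d)\ \ge\
v_p(a-b)+v_p(c-d)-v_p(a-c)-v_p(b-d).
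\]
\end{lemma}

\begin{proof}
The cross-ratio $(a-b)(c-d)/\big((a-c)(b-d)\big)$ is invariant under $\sigma$. Take valuations, and use that $v_p(\sigma a-\sigma c)$ and $v_p(\sigma b-\sigma d)$ are nonnegative.
\end{proof}

\section{Classification of the admissible numbers}\label{class}

In this section $z$ is $n$-admissible and $|z|\ne1$.

\subsection{Composite $n$}

\begin{theorem}\label{composite}
The number $n$ is either prime or equal to $4$.
\end{theorem}

\begin{proof}
Suppose that an odd prime $p\neq n$ divides $n$. Take two different cosets $X,X'$ of $\mu_p$ in $\mu_n$. Choose $a,b\in X$ and $c,d\in X'$ as in \eqref{pair}. We have $v_p(a-b)=v_p(c-d)=1$, while $v_p(a-c)$ and $v_p(b-d)$ are at most $1/p$. Lemma~\ref{cross} gives $2/p\ge2-2/p$, which is false.

Suppose that $8$ divides $n$. At least three of the four cosets of $\mu_2$ in $\mu_8$ differ from $\{\pm\zeta\}$. Among these we can find $\{\pm a\}$ and $\{\pm c\}$ with $c/a$ of order $8$. Apply Lemma~\ref{cross} with $p=2$, $b=-a$ and $d=-c$. By \eqref{pair} the left-hand side is at most $1$. The right-hand side equals $1+1-\frac14-\frac14$, a contradiction.
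\end{proof}

\subsection{Reduction to an axis of symmetry}

\begin{theorem}\label{axis}
If $n$ is an odd prime, then $z\in\mathbb R\mu_n$. If $n=4$, then either $z\in\mathbb R\mu_4$, or $\zeta$ has order $8$ and $|z|=(\sqrt6\pm\sqrt2)/2$. All numbers of the latter form are $4$-admissible.
\end{theorem}

\begin{proof}
Let $n=p$ be an odd prime, and suppose that neither $\zeta$ nor $-\zeta$ is in $\mu_p$. Choose $a,b\in\mu_p$ as in \eqref{pair}. Since $v_p(2\zeta)=0$, there is $d\in\{\pm\zeta\}$ with $v_p(b-d)=0$. Put $c=-d$. Then
\[
v_p(c-d)=v_p(\sigma c-\sigma d)=0,\qquad v_p(a-c)\le1/p.
\]
Lemma~\ref{cross} gives $1/p\ge1-1/p$, which is false.

Let $n=4$ and $\zeta\notin\mu_4$. Lemma~\ref{cross} for the points $1,-1,\zeta,-\zeta$, together with \eqref{pair}, gives
\[
\tfrac12\ \ge\ v_2\big(\sigma(1)-\sigma(-1)\big)\ \ge\ 1-2v_2(1-\zeta).
\]
By \eqref{val}, $\zeta$ has order $8$, both inequalities are equalities, and $\sigma(1)/\sigma(-1)=\pm i$. Put $r=|z|$. Then
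\[
\frac{\sigma(1)}{\sigma(-1)}=-\frac{r^2-1+(z-\bar z)}{r^2-1-(z-\bar z)},\qquad z-\bar z=\pm i\sqrt2\,r .
\]
Hence $|r^2-1|=\sqrt2\,r$, that is, $r=(\sqrt6\pm\sqrt2)/2$.

Conversely, after a rotation by an element of $\mu_4$, such a point $z$ forms an equilateral triangle with $1$ and $i$. So $z-1$ and $z-i$ have rational argument and modulus $\sqrt2$. A nonzero sum of two numbers with rational arguments and equal moduli has rational argument. This applies to $z+1=(z-i)+(1+i)$ and to $z+i=(z-1)+(1+i)$.
\end{proof}

By rotation, it remains to consider real numbers $z=t\ne0,\pm1$. Put
\[
\kappa=\frac{1+t}{1-t}\in\mathbb R\setminus\{0,\pm1\}.
\]
If $y=-\sigma(x)$, then $\frac{y-1}{y+1}=\kappa\,\frac{x-1}{x+1}$. Writing $y_k=-\sigma(e^{2\pi ik/n})=e^{2i\beta_k}$, we obtain
\begin{equation}\label{tan}
\tan\beta_k=\kappa\tan\frac{\pi k}{n}.
\end{equation}
Thus $t$ is admissible if and only if all the $\beta_k$ lie in $\pi\mathbb Q$. The angles $\beta_k$ are defined modulo $\pi$, and $\beta_{-k}=-\beta_k$.

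\paragraph{The cases $n=3$ and $n=4$.}
The only condition is $\beta_1\in\pi\mathbb Q$. Solving \eqref{tan} for $t$ gives
\begin{equation}\label{t}
t=\frac{\sin(\beta_1-\pi/n)}{\sin(\beta_1+\pi/n)}.
\end{equation}
With $\gamma=\beta_1-\pi/n$, these are cases 2 and 3(a) of Theorem~\ref{main}.

\subsection{Prime $n\geq7$}

Let $n=p\ge5$ be prime. Fix $k\not\equiv0\pmod p$, and put
\[
\theta=\frac{\pi k}p,\qquad \omega=e^{2i\theta},\qquad A=\beta_{2k}+\beta_k,\qquad B=\beta_{2k}-\beta_k .
\]
By \eqref{tan}, $\sin B\neq0$ and
\begin{equation}\label{sine}
\frac{\sin A}{\sin B}=\frac{\tan2\theta+\tan\theta}{\tan2\theta-\tan\theta}=\frac{\sin3\theta}{\sin\theta}=\omega^{-1}+1+\omega .
\end{equation}
The numbers $a=e^{iA}$ and $c=e^{iB}$ are roots of unity, with $a^2=y_ky_{2k}$ and $c^2=y_{2k}/y_k\ne1$. Write $a=a_0f$ and $c=c_0g$, where $f$ and $g$ are the $p$-parts.

\begin{theorem}\label{prime}
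The number $n$ is not a prime $p\ge7$.
\end{theorem}

\begin{proof}
Equation \eqref{sine} is the vanishing sum of eight terms
\begin{equation}\label{eight}
a-a^{-1}-(c-c^{-1})(\omega^{-1}+1+\omega)=0 .
\end{equation}
Collect the terms by their $p$-parts, so that \eqref{eight} reads $\sum S_\eta\eta=0$. The set $U=\{g\omega^{-1},g,g\omega\}$ carries the coefficient $-c_0$, and $U^{-1}$ carries $c_0^{-1}$. The two remaining terms have $p$-parts $f$ and $f^{-1}$. By Lemma~\ref{coset} there are two possibilities.

\emph{Type I: all the $S_\eta$ vanish.} The symmetric difference of $U$ and $U^{-1}$ is then contained in $\{f,f^{-1}\}$. Hence $|U\cap U^{-1}|\ge2$, which means that $g^2\in\{1,\omega^{\pm1}\}$. Some element of $U\cap U^{-1}$ differs from $f^{\pm1}$. This is clear if the intersection has three elements. If it has two, then $f^{\pm1}$ are the two elements of the symmetric difference. At such an element we get $c_0=c_0^{-1}$. So $c^2=g^2$, and $c^2\neq1$ gives
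\[
c^2=\omega^{\pm1}.
\]
Thus $\sin^2B=\sin^2\theta$, and $\sin^2A=\sin^23\theta$ by \eqref{sine}. It follows that
\[
\kappa^2\tan\theta\tan2\theta=\tan\beta_k\tan\beta_{2k}
=\frac{\cos B-\cos A}{\cos B+\cos A}=(\tan\theta\tan2\theta)^{\pm1}.
\]
Since $\kappa^2\ne1$, we conclude that
\begin{equation}\label{typeI}
\kappa^2=\cot^2\theta\,\cot^22\theta .
\end{equation}

\emph{Type II: $S_\eta$ is a nonzero constant on some coset of $\mu_p$.} The set $\Sigma=U\cup U^{-1}\cup\{f^{\pm1}\}$ contains this coset. It has at most eight elements and is invariant under inversion. Hence $p=7$ and $\Sigma=\mu_7$. Equation \eqref{eight} is unchanged when $a$ and $c$ are both inverted, so we may assume that $g=\omega^e$ with $0\le e\le3$.
\begin{itemize}
\item For $e=0$ or $e=3$, the set $U\cup U^{-1}$ has at most four elements, so $\Sigma\ne\mu_7$.
\item For $e=1$ we must have $f=\omega^{\pm3}$. Then $S_1=S_\omega+S_{\omega^{-1}}$, which is impossible for a nonzero constant.
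\item For $e=2$ we have $U\cup U^{-1}=\mu_7\setminus\{1\}$, so $f=1$.
\end{itemize}
Thus in Type II the product $y_ky_{2k}$ has trivial $7$-part, and $y_{2k}/y_k$ does not.

We now let $k$ vary. If $k$ and $2k$ were both of Type I, then \eqref{typeI} would give $\cot^2\theta=\cot^24\theta$. Then $p$ would divide $3k$ or $5k$, which is false. This finishes the proof for $p\ge11$.

For $p=7$, doubling permutes the indices $1,2,4$ cyclically, so at least two of them are of Type II. Call these $2k$ and $4k$. Then $y_{2k}y_{4k}$ and $y_{4k}y_k$ have trivial $7$-part, and so does their quotient $y_{2k}/y_k$. This is impossible for $k$ of either type.
\end{proof}

\subsection{The case $n=5$}

\begin{theorem}\label{five}
A real number $t\ne0,\pm1$ is $5$-admissible if and only if $t\in E$.
\end{theorem}

\begin{proof}
We keep the above notation, with $p=5$ and $k=1$. Replacing $t$ by $1/t$ changes the sign of $\kappa$ and preserves admissibility. So we may assume that $\kappa>0$ and $0<\beta_1<\beta_2<90^\circ$. Equation \eqref{sine} becomes
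\begin{equation}\label{golden}
\sin A=2\cos36^\circ\,\sin B .
\end{equation}
Since $\omega^{-1}+1+\omega=-(\omega^2+\omega^{-2})$, this is the sum of six terms
\[
a-a^{-1}+(c-c^{-1})(\omega^2+\omega^{-2})=0.
\]
Now $W=\{g\omega^2,g\omega^{-2}\}$ carries the coefficient $c_0$, and $W^{-1}$ carries $-c_0^{-1}$. We apply Lemma~\ref{coset} again.

Suppose that all the $S_\eta$ vanish. The symmetric difference of $W$ and $W^{-1}$ lies in $\{f^{\pm1}\}$, so the two sets meet, and $g^2\in\{1,\omega^{\pm1}\}$.
\begin{itemize}
\item If $g^2=\omega^{\pm1}$, the two sets have one common element, and it differs from $f^{\pm1}$. Hence $c_0^2=1$ and $c^2=\omega^{\pm1}$, so $B=36^\circ$.
\item If $g=1$, then $c_0-c_0^{-1}\ne0$ must be cancelled at each of $\omega^{2}$ and $\omega^{-2}$ by one of the two remaining terms. Hence $|c-c^{-1}|=1$, so $B=30^\circ$.
\end{itemize}

Suppose instead that $S_\eta$ is a nonzero constant on a coset of $\mu_5$. As before, $W\cup W^{-1}\cup\{f^{\pm1}\}=\mu_5$. Up to inversion, $g=\omega^e$ with $e=0,1,2$.
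\begin{itemize}
\item For $e=0$ the union has at most four elements, which is impossible.
\item For $e=2$ we have $f=\omega^{\pm2}$ and $S_1=S_\omega+S_{\omega^{-1}}$, which is impossible.
\item For $e=1$ the sets $W$ and $W^{-1}$ are disjoint, and $f=1$. Hence $c_0=-c_0^{-1}$ and $c^2=-\omega^{\pm2}$, so $B=18^\circ$.
\end{itemize}

For each of the three values of $B$, equation \eqref{golden} has two solutions $A$ in $(0^\circ,180^\circ)$. In degrees, they are:
\[
\begin{array}{c|cc|cc|cc}
B&36&36&30&30&18&18\\
A&72&108&54&126&30&150\\ \hline
\beta_1&18&36&12&48&6&66\\
\beta_2&54&72&42&78&24&84
\end{array}
\]
The second column gives $\kappa=1$ and is excluded. By \eqref{t}, the other five give the numbers $t_\beta$ of \eqref{E}.

Conversely, \eqref{golden} is equivalent to $\tan\beta_2/\tan\beta_1=\tan72^\circ/\tan36^\circ$. So each of these five columns satisfies \eqref{tan} for $k=1$ and $k=2$ with one and the same $\kappa$, and hence for all $k$.
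\end{proof}

\subsection{Proof of the main results}

Theorem~\ref{nf} reduces Theorem~\ref{main} to the description of the admissible numbers. Those of modulus $1$ are the roots of unity. The others are given by Theorems~\ref{composite}, \ref{axis}, \ref{prime}, \ref{five} and formula \eqref{t}. This proves Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{problem}]
If $\mathcal S_n(t)$ has a finite group, then so does $\mathcal S_n\cup\{L_{tI}\}$. By Theorem~\ref{nf}, $t$ is real and admissible. Conversely, let $t$ be real and admissible. Then $tD(x)=D(tx)$, and all the lines are pairwise skew. The numbers $tx$, $t(x-x')$ and $tx-x'=x(t-x'/x)$ have rational argument, so the group is finite by Lemma~\ref{gen}. It remains to select the scalar matrices in Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rigid}]
Let $n\geq6$. By Lemma~\ref{gen}, each additional line forms a configuration with finite group together with $\mathcal S_n$. So it is $L_{D(z)}$ for a root of unity $z$, and we take for $N$ a common multiple of $n$ and the orders of these roots. For $n=3,4,5$, Corollary~\ref{problem} gives examples with $|t|\neq1$.
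\end{proof}

\section{Conclusions: the exceptional configurations}\label{concl}

\paragraph{The groups for $n=5$.}
By \eqref{ratio}, the group of $\mathcal S_5(t)$ is generated by $-1$, $\mu_5$, $y_1$ and $y_2$. The table shows that it is cyclic of order $10$ for $t=t_{18^\circ}^{\pm1}$, where $t_{18^\circ}=-(3-\sqrt5)/2$. It is cyclic of order $30$ for the other eight elements of $E$.

\paragraph{A configuration of seventeen lines.}
We have
\[
t_{12^\circ}=-\frac1{2\sin66^\circ},\qquad
t_{18^\circ}=-\frac{\sin18^\circ}{\sin54^\circ},\qquad
t_{48^\circ}=2\sin6^\circ .
\]
The identity $4\sin6^\circ\sin54^\circ\sin66^\circ=\sin18^\circ$ gives $t_{48^\circ}=t_{12^\circ}t_{18^\circ}$. Hence all ratios of two distinct numbers among $1,t_{18^\circ},t_{48^\circ}$ lie in $E$. The seventeen lines of $\mathcal S_5(t_{18^\circ})\cup\mathcal S_5(t_{48^\circ})$ therefore have a cyclic group of order $30$.

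This configuration is not projectively equivalent to a subset of any $\mathcal S_N$. Indeed, regard $L_{D(z)}$ as the point $z$ of the Riemann sphere and $L_\infty$ as $\infty$. Four such lines lie in one regulus exactly when the cross-ratio of the points equals its conjugate, that is, when the points lie on a circle. All but two lines of $\mathcal S_N$ lie in one regulus, whereas no circle contains more than eight of our seventeen points.

\paragraph{What remains open.}
We have classified single lines added to $\mathcal S_n$. For $n\ge6$ this determines all extensions with finite group. For $n=3,4,5$ we have not determined which sets of exceptional lines can be added simultaneously, although for $n=5$ there are only fifty such lines. Configurations that contain no standard configuration are not covered by our argument, so the general classification problem \cite[Problem 8.5]{S} is not settled here.

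\end{document}
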